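# Exact mean field inference in kinetic Ising systems with arbitrary dense couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that mean field inference can be made asymptotically exact in kinetic Ising models without any assumption on the symmetry or the statistics of the couplings. For every coupling matrix of bounded spectral norm, at any temperature and over any fixed time window, the correlations are those of a linear network with the same couplings, in which the gain and the noise covariance are local, in a sense that we make precise. If the individual couplings are small, one inversion of the space-time correlation matrix, followed by a truncation of its large output entries, therefore gives all the couplings up to one factor per spin. A two-parameter fit supplies this factor and the mean local field. The result of Mézard and Sakellariou for the fully asymmetric Sherrington–Kirkpatrick (SK) model is thus extended, with rigorous error bounds, to any degree of symmetry, to Hopfield networks, to diluted networks of growing degree and to deterministic matrices.

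---

Recordings from large networks of neurons or genes are usually summarized by their means and pair correlations. How much of the network can be read from this summary? For linear dynamics the answer is given by regression. For strongly interacting nonlinear units it is not clear that pair correlations contain the couplings in any simple form, and the question has been central to the study of inverse Ising problems [1,2].

The usual test case out of equilibrium is the kinetic Ising model. Its likelihood can be maximized for any couplings [3], but this takes repeated passes through the raw data, with $N$ unknowns per spin. Mean field methods replace that optimization by a matrix inversion. The first ones were limited to weak coupling [3,4]. Mézard and Sakellariou [5] then found that in the fully asymmetric SK model the delayed and equal-time correlations satisfy $D=AJC$ at all temperatures, with $A$ diagonal. Their argument relies on Gaussian local fields. When $J_{ij}$ and $J_{ji}$ are correlated, each spin receives an echo of its own past, the fields are no longer Gaussian, and the method is only approximate [6,7]. Later refinements stay within the fully asymmetric model [8,9], are approximations [7,10], or address the direct problem [11].

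The strongest recent results concern recurrent neural networks. Shen and Hu [12] proposed that the stationary covariance of a random nonlinear network equals that of a linear network driven by independent noises. Clark [13] and Wakhloo [14] derived this for independent couplings, by cavity and diagrammatic methods. Wakhloo and Mizera [15] relate connectivity to activity diagrammatically, for a random matrix plus a low-rank part. All these derivations assume a random ensemble. For deterministic matrices there are bounds on individual diagrams [16], and diagrammatic analyses of iterative algorithms [17].

Here we dispense with the ensemble. We keep the decomposition into linear response and residual used in [12,13], and show that the residuals are locally correlated for *every* coupling matrix of bounded norm. The proof uses neither Gaussian fields nor a weak-coupling expansion. We then use this property to solve the inverse problem.

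The model is that of [3,5], with the inverse temperature absorbed in the parameters. For $1\le t\le T$, the $N$ spins are updated in parallel according to

$$
P(s(t)|s(t-1))=\prod_i\frac{e^{s_i(t)h_i(t)}}{2\cosh h_i(t)},\qquad h(t)=H(t-1)+J(t-1)s(t-1). \tag{1}
$$

The initial spins are drawn by the same rule from a fixed vector $h(0)$. The fields are arbitrary. The only assumption on the couplings is that, for some $K\ge1$,

$$
\|J(t)\|\le K\quad\text{for all }t. \tag{2}
$$

We write $|x|_p$ for the $\ell^p$ norm of a vector and $\|M\|_p$ for the associated operator norm, omitting the index when $p=2$. The letter $c$ denotes positive constants that depend only on $K$ and $T$, and $c_p$ may also depend on $p$. None of them depends on $N$.

Let $m(t)=\langle s(t)\rangle$, $\delta s=s-m$ and $\mu_i(t)=\tanh h_i(t)$. Let $S(t)$ and $A(t)$ be the diagonal matrices with entries $S_i(t)=1-\mu_i(t)^2$ and $a_i(t)=\langle S_i(t)\rangle$. Our $A(t+1)$ plays the role of $A(t)$ in [5].

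We use block matrices indexed by two times. The correlation is $C_{ij}(t,r)=\langle\delta s_i(t)\delta s_j(r)\rangle$. The response $R_{ij}(t,r)$ is the derivative of $m_i(t)$ with respect to a constant added to $h_j(r)$. The matrix $\mathbf J$ has blocks $\mathbf J(t+1,t)=J(t)$ and no others, and $A$ is block diagonal. Define the gain, the residual and its covariance by

$$
\chi=R(1+\mathbf JR)^{-1},\qquad \zeta=(1-\chi\mathbf J)\,\delta s,\qquad \Sigma=\langle\zeta\zeta^{\mathsf T}\rangle . \tag{3}
$$

By causality the inverse exists, $\chi$ is block lower triangular, and $\chi(t,t)=A(t)$. These definitions give the Dyson form [18]

$$
C=(1-\chi\mathbf J)^{-1}\,\Sigma\,(1-\chi\mathbf J)^{-\mathsf T}. \tag{4}
$$

Our first result is what gives content to this identity. *Under (2), for every $1<p<\infty$,*

$$
\|\chi\|_p\le c_p,\qquad \|\bar\Sigma\|_p\le c_p,\qquad\text{where }\bar\Sigma=A^{-1/2}\Sigma A^{-1/2}, \tag{5}
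$$

*and, as quadratic forms,*

$$
A/c\le C\le cA,\qquad A/c\le\Sigma\le cA. \tag{6}
$$

We call (5) locality. It implies that the $n$-th largest entry in any row of $\chi$ or $\bar\Sigma$ is at most $c_pn^{-1/p}$, with $p$ as close to 1 as we wish. Typical entries are thus almost as small as $1/N$, whereas those of an SK matrix are of order $1/\sqrt N$.

The proof has four steps. We write $R$ and $C$ as averages of matrix products, identify $\chi$ and $\Sigma$ as centered versions of these averages, prove a concentration inequality, and use it to bound the centered products. We shall often use the Schur test: if the absolute row and column sums of a matrix are at most $\kappa$, then all its $\ell^p$ operator norms are at most $\kappa$. In particular, a matrix with entries $O(|M_{jk}|^2)$ has norm $O(\|M\|^2)$.

The first step is an exact chain rule for Ising spins. Let $E_h$ be the average over independent spins with means $\tanh h_l$, and let $\partial_lF=\frac12(F|_{s_l=1}-F|_{s_l=-1})$. Then

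$$
\frac{d}{dh_l}E_hF=\operatorname{sech}^2(h_l)\,E_h\partial_lF,\qquad
E_{h+x}F=E_h[L(x)F],\qquad
L(x)=\prod_n\frac{e^{x_ns_n}\cosh h_n}{\cosh(h_n+x_n)} . \tag{7}
$$

Since $0\le(\log\cosh)''\le1$, we have $E_hL(x)^q\le e^{q^2|x|^2/2}$ for $q\ge0$. We also need the standard identity

$$
E_h[FG]-E_hF\,E_hG=\int_0^1 d\rho\sum_l\operatorname{sech}^2(h_l)\,E\big[\partial_lF(s)\,\partial_lG(s')\big], \tag{8}
$$

where each $s'_l$ equals $s_l$ with probability $\rho$ and is redrawn otherwise. It is checked directly on the orthonormal basis formed by the products of the variables $(s_l-\tanh h_l)\cosh h_l$.

Now take $h=H+Js$, and let the $j$-th component of $s$ run over $U\in[-1,1]$. Put $\theta_j=U-s_j$ and $L_j(\theta)=L(\theta J_{\cdot j})$. Equation (7) gives

$$
\partial_jE_{H+Js}F=\frac12\int_{-1}^1dU\sum_lJ_{lj}\operatorname{sech}^2(h_l+\theta_jJ_{lj})\,E_h[L_j(\theta_j)\,\partial_lF]. \tag{9}
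$$

We have $\operatorname{sech}^2(h+x)=\operatorname{sech}^2(h)\,\varphi(\tanh h,x)$, where $\varphi(\mu,x)=(1-\tanh^2x)/(1+\mu\tanh x)^2$. This leads us to define a random matrix $\Gamma(r)$, called a link, and a random diagonal matrix $\Lambda(r)$:

$$
\Gamma_{lj}(r)=\frac12\int_{-1}^1dU\,J_{lj}\,\varphi(\mu_l,\theta_jJ_{lj})\,L_j(\theta_j),\qquad
\Lambda_{jj}(r)=\frac12\int_{-1}^1dU\,L_j(\theta_j). \tag{10}
$$

Here $J=J(r)$, $\theta_j=U-s_j(r)$ and $\mu=\mu(r+1)$, and $L_j$ is evaluated at $h(r+1)$ and $s(r+1)$. We set $\Lambda(T)=1$. Given the history up to time $r$, the mean of $\Lambda(r)$ is the identity.

For a fixed vector $x$, let $V_r=\langle x\cdot s(t)\,|\,s(r)\rangle$. Equation (9) says that $\partial V_r=\langle\Gamma(r)^{\mathsf T}S(r+1)\,\partial V_{r+1}\,|\,s(r)\rangle$. By iteration, $\partial V_u=\langle W(t,u)^{\mathsf T}x\,|\,s(u)\rangle$, with

$$
W(t,u)=\Lambda(t)\,S(t)\Gamma(t-1)\,S(t-1)\Gamma(t-2)\cdots S(u+1)\Gamma(u),\qquad W(u,u)=\Lambda(u). \tag{11}
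$$

The factor $\Lambda(t)$ averages to one and is inserted for later convenience. We obtain the response from (7). For the correlation, we write the covariance as a sum over $u$ of conditional covariances generated at step $u$, and apply (8) to each of them. This gives

$$
R(t,u)=\langle W(t,u)S(u)\rangle,\qquad
C(t,t')=\sum_{u\le\min(t,t')}\int_0^1d\rho\,\big\langle W(t,u)S(u)W'(t',u)^{\mathsf T}\big\rangle . \tag{12}
$$

In the second formula the prime on $W$ refers to a second copy of the system. It coincides with the first before time $u$, is related to it as in (8) at time $u$, and evolves with independent noise afterwards. Each copy taken alone obeys (1). We call the two products in (12) words, of the first and second kind.

The second step is to extract the irreducible part of a word. Write $\Gamma=J\Lambda+Y$, which defines $Y$. To *cut* a link means to replace it by $J\Lambda$, and to average separately what stands on the left and on the right of this $J$. A transposed link is cut in the same way at the $J^{\mathsf T}$ of $\Lambda J^{\mathsf T}$. The irreducible average $\langle\cdot\rangle_{\rm irr}$ of a word is the sum over all sets of cut links, with a factor $-1$ for each cut. This is a version of the Boolean cumulant [19].

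There is an equivalent description. Let $Qy=y-\langle y\rangle$. Apply the word to a fixed vector from right to left, letting the links and transposed links act as

$$
y\mapsto Q(J\Lambda y)+Yy,\qquad y\mapsto\Lambda\,Q(J^{\mathsf T}y)+Y^{\mathsf T}y, \tag{13}
$$

and average at the end.

A full link is the sum of (13) and a cut link. So the ordinary average of a word is the sum, over all sets of cuts, of the products of the irreducible averages of the pieces, joined by $J$ or $J^{\mathsf T}$. Because of the leading $\Lambda$ in (11), the pieces are again words. A word of the first kind splits into words of the first kind. A word of the second kind splits into a central word of the second kind, with words of the first kind on its left and transposed ones on its right. These outer pieces involve a single copy, so their averages do not depend on $u$ or $\rho$.

It follows that the matrices

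$$
\chi(t,u)=\langle W(t,u)S(u)\rangle_{\rm irr},\qquad
\Sigma(t,t')=\sum_{u\le\min(t,t')}\int_0^1d\rho\,\langle W(t,u)S(u)W'(t',u)^{\mathsf T}\rangle_{\rm irr} \tag{14}
$$

satisfy $R=\chi+\chi\mathbf JR$ and (4). They are therefore the matrices defined in (3).

The third step is a concentration inequality for one or two copies. We describe the system by bits $\sigma_k=\pm1$ arranged in layers. Layer $r<u$ is $s(r)$, and layer $r>u$ is $(s(r),s'(r))$. Layer $u$ contains $s(u)$, a redrawn version of it, and $N$ bits that select which version enters $s'(u)$. Given the earlier layers, the bits of a layer are independent, with fields that are components of $h$ or $h'$, or constants.

For a vector function $y$ of the bits, let $(\nabla y)_{jk}$ be the change of $y_j$ when bit $k$ is flipped. A flip changes at most one component of each of $s(r)$ and $s'(r)$, and each component depends on at most three bits. Hence $\|\nabla s(r)\|\le4$ and $\|\nabla h(r)\|\le4K$, in both copies. Writing $[F]_q=\langle|F|^q\rangle^{1/q}$, we claim that for every scalar $F$ and every $q\ge2$,

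$$
[F-\langle F\rangle]_q\le c\sqrt q\,\big[\,|\nabla F|\,\big]_q . \tag{15}
$$

For independent bits with arbitrary biases, (15) holds with a universal constant, by Theorem 2 of [20]. To extend it, let $F_r$ be the mean of $F$ given the layers up to $r$. Let $\eta$ be the field vector of layer $r+1$, and let $x_k=(x_{lk})_l$ be the $k$-th column of $\nabla\eta$. For a bit $k$ in a layer up to $r$, Eq. (7) gives

$$
\nabla_kF_r=E_\eta[L(x_k)\nabla_kF_{r+1}]+\int_0^1d\alpha\,E_\eta\Big[L(\alpha x_k)\sum_lx_{lk}\operatorname{sech}^2(\eta_l+\alpha x_{lk})\,\partial_lF_{r+1}\Big]. \tag{16}
$$

The matrix with entries $x_{lk}\operatorname{sech}^2(\eta_l+\alpha x_{lk})=x_{lk}\operatorname{sech}^2\eta_l+O(x_{lk}^2)$ has norm at most $c$, and $E_\eta L(\alpha x_k)^2\le c$. We apply the Cauchy–Schwarz inequality for each $k$ and then sum over $k$, which gives $|\nabla F_r|^2\le cE_\eta|\nabla F_{r+1}|^2$. By Jensen's inequality, $[\,|\nabla F_r|\,]_q\le c\,[\,|\nabla F|\,]_q$ for all $r$. The independent case, applied conditionally on the earlier layers, bounds $[F_r-F_{r-1}]_q$ by $c\sqrt q\,[\,|\nabla F_r|\,]_q$, with $F_{-1}=\langle F\rangle$. Summing over the $T+1$ layers proves (15).

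In particular, $\delta h_j=h_j-\langle h_j\rangle$ has bounded exponential moments of every order. Since $S_j/\operatorname{sech}^2\langle h_j\rangle$ lies between $e^{-2|\delta h_j|}$ and $e^{2|\delta h_j|}$, we get

$$
\langle(S_j/a_j)^q\rangle\le c_q,\qquad a_j\ge e^{-2|\langle h_j\rangle|}/c . \tag{17}
$$

The fourth step explains why the centering in (13) produces locality. The $\ell^q$ norm of $J$ may grow with $N$. However, after centering, the components of $Jy$ are controlled by the gradient of $y$, and on this gradient $J$ acts only through its spectral norm. A similar use of matrix norms is made in second-order Poincaré inequalities [21].

Fix $q\ge2$, and let $\|M\|_{(q)}$ be the $\ell^q$ norm of the singular values of $M$. For a complex random vector, define

$$
\mathcal N(y)=\big[\,|y|_q\big]_q+\big[\,\|\nabla y\|_{(q)}\big]_q . \tag{18}
$$

Call a random diagonal matrix $d$ *$\kappa$-regular* if its diagonal satisfies $|d_j|\le\kappa$ and $\|\nabla d\|\le\kappa$ in every configuration. Let $M$ be any deterministic matrix, and let $M_0$ be a deterministic matrix with absolute row and column sums at most $\kappa$. Then

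$$
\mathcal N(dy)\le2\kappa\,\mathcal N(y),\qquad
\mathcal N(Q(My))\le c_q\|M\|\,\mathcal N(y),\qquad
\mathcal N(M_0y)\le\kappa\,\mathcal N(y). \tag{19}
$$

For the first inequality, write $\nabla(dy)=d\,\nabla y+\operatorname{diag}(y)\nabla d+\nabla d\circ\nabla y$, where $\circ$ is the entrywise product, and use $\|X\circ X'\|_{(q)}\le\|X\|\,\|X'\|_{(q)}$ (a consequence of Theorem 5.5.4 of [22]). For the second, apply (15) to each component of $My$, and use $\sum_j(XX^*)_{jj}^{q/2}\le\|X\|_{(q)}^q$ with $X=M\nabla y$. The third is the Schur test.

The remainder $Y$ is built from diagonal matrices and matrices of the type $M_0$. Indeed, $\varphi(\mu,x)-1=\sum_{n\ge0}\mu^n\varphi_n(x)$, with $\varphi_0=-\tanh^2x$ and $\varphi_n=(n+1)(-\tanh x)^n(1-\tanh^2x)$ for $n\ge1$. Therefore

$$
\Lambda=\frac12\int_{-1}^1 dU\sum_{\nu=\pm1}d_{U,\nu},\qquad
Y=\frac12\int_{-1}^1 dU\sum_{\nu=\pm1}\sum_{n\ge0}\operatorname{diag}(\mu^n)\,M_{n,U,\nu}\,d_{U,\nu}. \tag{20}
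$$

Here $d_{U,\nu}$ is diagonal with entries $\frac12(1+\nu s_j)L_j(U-\nu)$, and $(M_{n,U,\nu})_{lj}=J_{lj}\,\varphi_n((U-\nu)J_{lj})$. The latter entries are at most $c(n+1)(\tanh2K)^nJ_{lj}^2$ in modulus, so their row and column sums decay geometrically with $n$.

One obstacle remains: the weights $L_j$, and the normalization in $\bar\Sigma$, are not uniformly bounded. We deal with both by complex interpolation. In a given word, replace every $L_j$ by $L_j^z$, with $z$ complex. In a word of the second kind, also replace the leftmost and the rightmost factor $S$ by $A^{1/2}(S/A)^z$. Let $\Phi(z)$ be the irreducible average of the modified word. It is analytic in $z$, and bounded on vertical strips at fixed $N$. Its value $\Phi(1)$ is the contribution of the word to $\chi$ or to $\bar\Sigma$. The word of the second kind with $t=t'=u$ has only one factor $S$. It contributes the identity to $\bar\Sigma$, and we set it aside.

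On the line $\operatorname{Re}z=0$, all diagonal factors are regular. To see this, suppose that $y$ is real with $\|\nabla y\|\le c$, and that $|f_j'|,|f_j''|\le\kappa$. Taylor's formula and the Schur test give $\|\nabla f(y)\|\le c\kappa$. This covers $S$, $A^{1/2}(S/A)^z$, $\mu^n$ and $1+\nu s$, with constants polynomial in $|z|$ and $n$.

It also covers $L_j^z$, which has modulus one, once we know that $\|\nabla\log L\|\le c$. We have

$$
\log L_j(\theta)=\theta\big[J^{\mathsf T}(s(r+1)-\mu)\big]_j-\sum_ng_{nj}(h_n),
$$

where $g_{nj}(h)=\log\cosh(h+\theta J_{nj})-\log\cosh h-\theta J_{nj}\tanh h$ has first and second derivatives $O(J_{nj}^2)$. The gradient of the first term has bounded norm. The gradient of the sum is $(g')^{\mathsf T}\nabla h$, plus a matrix dominated entrywise by $c\,(J\circ J)^{\mathsf T}(\nabla h\circ\nabla h)$. Both have bounded norm, by the Schur test.

We now start from a fixed vector $v$, for which $\mathcal N(v)=|v|_q$. We apply the factors of the word in turn, using (13), (19) and (20), and finish with $|\langle y\rangle|_q\le\mathcal N(y)$. There are at most $2T$ links, so

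$$
\|\Phi(z)\|_q\le c_q(1+|z|)^c\qquad(\operatorname{Re}z=0). \tag{21}
$$

Away from this line we only need the spectral norm:

$$
\|\Phi(z)\|\le c_q\qquad(0\le\operatorname{Re}z\le q). \tag{22}
$$

By the definition of $\langle\cdot\rangle_{\rm irr}$ as a signed sum, it suffices to bound the ordinary average of each piece. For a piece that begins with the modified $W(t,u)$, let $w(r)$ be the mean of $W(t,r)^{\mathsf T}x$ given the history up to time $r$. The moment bound after (7) gives $|w_j(t)|\le c_q|x_j|$. By (17), $\langle|S(t)w(t)|^2\rangle\le c_q|x|^2$, whether or not $S(t)$ has been modified.

The matrix with entries $J_{lj}\varphi(\mu_l,\theta_jJ_{lj})=J_{lj}+O(J_{lj}^2)$ has bounded norm. The Cauchy–Schwarz argument used after (16) therefore gives $\langle|w(r)|^2\rangle\le c_q\langle|S(r+1)w(r+1)|^2\rangle$. Hence both $\langle|w(u)|^2\rangle$ and $\langle|S(u)w(u)|^2\rangle$ are at most $c_q|x|^2$. This bounds the pieces of the first kind and their transposes.

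For a central piece, the two copies are independent given the layers up to $u$, so its matrix element between $x$ and $x'$ is $\langle w(u)\cdot S(u)w'(u)\rangle$. We bound this by Cauchy–Schwarz, attaching $S(u)$ to the side for which it was modified, if any. This proves (22).

Stein's interpolation theorem [23] applies to a bounded analytic family of matrices on the strip $0\le\operatorname{Re}z\le q$. If the $\ell^q$ norm on the left edge and the $\ell^2$ norm on the right edge are at most $\kappa$, it bounds the $\ell^p$ norm at $z=1$ by $\kappa$, where $1/p=(1-1/q)/q+1/(2q)$. We apply it to $e^{(z-1)^2}\Phi(z)$. As $q$ runs over $[2,\infty)$, so does $p$. The same argument applies to the transposed words, which by duality covers $1<p\le2$. This proves (5).

The upper bound on $\Sigma$ in (6) is the case $p=2$. The upper bound on $C$ follows from the proof of (22), applied at $z=1$ to the uncut words.

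For the lower bounds, let $y$ stand for $\delta s$ or $\zeta$. In both cases $y(t)-s(t)$ depends only on earlier times. Put $Z_t=\sum_{r\le t}x(r)\cdot y(r)$. Conditioning on the past gives $\operatorname{Var}Z_t\ge x(t)\cdot A(t)x(t)$. Together with the upper bound on the variance of $Z_t-Z_{t-1}$, this yields $\operatorname{Var}Z_{t-1}\le c\operatorname{Var}Z_t$. So $x(t)\cdot A(t)x(t)\le c\operatorname{Var}Z_T$ for every $t$, and (6) is proved.

To compare with [5], let $G=(1-\chi\mathbf J)^{-1}$ and $D(t)=C(t+1,t)$. Equation (4) gives

$$
D(t)=A(t+1)J(t)C(t,t)+\sum_{r<t}\chi(t+1,r+1)J(r)C(r,t)+\sum_{r\le t}\Sigma(t+1,r)G(t,r)^{\mathsf T}. \tag{23}
$$

The relation of Mézard and Sakellariou is the first term. In the other terms a local matrix is in general multiplied by a dense one, so the corrections to $DC^{-1}$ can look just like couplings. The way out is to arrange that local matrices multiply only each other.

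This brings us to the inverse problem. Fix $t<T$, and assume in addition to (2) that $|J_{ij}(t)|\le\varepsilon$ for a known small $\varepsilon$. This bound need not be sharp: $\varepsilon=N^{-1/4}$ will do for an SK model. Let $C_{\le t}$ be the correlation matrix restricted to the times $0,\dots,t$. In place of $DC^{-1}$ we use

$$
B=\sum_{r\le t}C(t+1,r)\,(C_{\le t}^{-1})(r,t). \tag{24}
$$

This is the coefficient of $s(t)$ in the linear regression of $s(t+1)$ on the whole past, as in Granger's analysis of time series [24].

The variables $\zeta(0),\dots,\zeta(t)$ span the same space as $\delta s(0),\dots,\delta s(t)$. Among them only $\zeta(t)$ contains $\delta s(t)$, and it does so with unit coefficient. Moreover, $\delta s(t+1)$ is the sum of $\zeta(t+1)$, of $A(t+1)J(t)\delta s(t)$, and of terms linear in earlier spins. Regressing $\zeta(t+1)$ on the earlier residuals, we find exactly

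$$
B=A(t+1)J(t)+A(t+1)^{1/2}\,\Xi\,A(t)^{-1/2},\qquad
\Xi=\sum_{r\le t}\bar\Sigma(t+1,r)\,(\bar\Sigma_{\le t}^{-1})(r,t). \tag{25}
$$

The inverse retains some locality. By (5) and (6), for $c$ large enough the matrix $X=1-\bar\Sigma_{\le t}/c$ satisfies $\|X\|\le1-c^{-2}$ and $\|X\|_{4/3}\le2$. By the Riesz–Thorin theorem there is a $p=2-\gamma<2$, depending only on $K$ and $T$, with $\|X\|_p\le1-c^{-2}/2$. The geometric series then bounds $\|\bar\Sigma_{\le t}^{-1}\|_p$. Since $\bar\Sigma$ is symmetric, every row of $\Xi$ obeys $\sum_j|\Xi_{ij}|^{2-\gamma}\le c$.

The error in (25) is thus concentrated on a few entries, while the signal is spread over many small ones. We separate the two by clipping. Let $b_{ij}$ be the point of $[-\varepsilon,\varepsilon]$ nearest to $B_{ij}$. The target $a_i(t+1)J_{ij}(t)$ lies in this interval, so clipping never increases the error, and leaves it at most $2\varepsilon$. Using $a_i,a_j\le1$, we obtain our second result. *For every spin $i$,*

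$$
\sum_ja_j(t)\,\big[b_{ij}-a_i(t+1)J_{ij}(t)\big]^2\le\sum_j\min(\Xi_{ij}^2,4\varepsilon^2)\le(2\varepsilon)^\gamma\sum_j|\Xi_{ij}|^{2-\gamma}\le c\,\varepsilon^\gamma . \tag{26}
$$

This error vanishes with $\varepsilon$, whereas $\sum_jJ_{ij}^2$ is of order one at strong coupling. The weights $a_j(t)$ are the natural ones, since by (6) the left side is comparable to the variance of the error made on the scaled input $a_i(t+1)h_i(t+1)$.

It remains to find $a=a_i(t+1)$ and the mean of $h=h_i(t+1)$. The Gaussian integrals of [5] are no longer available, so we use a scalar fit. Rescaling a least-squares estimate in this way is known in regression with Gaussian or nearly Gaussian covariates [25,26]. Suppose that $|\langle h\rangle|$ and $1/a$ are at most some fixed $\Omega$. Given two sets of $P$ independent trajectories, the procedure is as follows.

- From the first set, estimate $m$ and $C$, and compute (24).
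- Clip the entries to $[-\varepsilon,\varepsilon]$, which gives $\hat b_{ij}$.
- With $x=\sum_j\hat b_{ij}\,(s_j(t)-\hat m_j(t))$, minimize the average over the second set of
$$
\log\cosh(\alpha+\lambda x)-s_i(t+1)\,(\alpha+\lambda x) \tag{27}
$$
for $|\alpha|\le\Omega$ and $0\le\lambda\le\Omega$. This problem is convex.
- Return $\hat J_{ij}=\hat\lambda\,\hat b_{ij}$ and the local field $\hat h=\hat\alpha+\hat\lambda x$.

One matrix inversion serves all the spins.

To bound the sampling error, let $N_{\rm eff}=\sum_{r\le t}\sum_j1/a_j(r)$. Let $\xi$ be the vector formed by the constant 1 and the variables $\delta s_j(r)/\sqrt{a_j(r)}$, $r\le t$. Then $|\xi|^2\le5N_{\rm eff}$ and $\langle\xi\xi^{\mathsf T}\rangle\ge1/c$.

We use the matrix Chernoff bound [27]. If a sum of independent positive semidefinite $n\times n$ matrices, each of norm at most $\kappa$, has mean at least $\ell$ times the identity, then its smallest eigenvalue is below $\ell/2$ with probability at most $ne^{-\ell/8\kappa}$. So the empirical mean of $\xi\xi^{\mathsf T}$ is at least $1/(2c)$ on an event $\mathcal G$ of probability at least $1-cNe^{-P/(cN_{\rm eff})}$.

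The error on the normalized regression coefficients is the inverse of this empirical matrix, applied to the empirical mean of $\xi e$, where $e$ is the exact regression residual of $s_i(t+1)$. We have $\langle\xi e\rangle=0$ and $\langle|\xi e|^2\rangle\le5N_{\rm eff}$. Since clipping is a contraction, the average $\mathbb E$ over the data satisfies

$$
\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_ja_j(t)\,(\hat b_{ij}-aJ_{ij})^2\Big]\le c\Big(\varepsilon^\gamma+\frac{N_{\rm eff}}{P}\Big). \tag{28}
$$

Now let $N\to\infty$, with $\varepsilon\to0$ and $P/(N_{\rm eff}\log N)\to\infty$. All the limits below are in probability. We have $x-a\,\delta h=(\hat b_i-aJ_i)\cdot\delta s-\hat b_i\cdot(\hat m-m)$. The first term vanishes in mean square, by (6) and (28). The square of the second is at most $(\sum_ja_j\hat b_{ij}^2)\sum_j(\hat m_j-m_j)^2/a_j$, where the first factor is bounded and the second has mean at most $N_{\rm eff}/P$. Thus $\langle(x-a\,\delta h)^2\rangle\to0$.

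The function (27) is 2-Lipschitz in $\alpha+\lambda x$, so we may replace $x$ by $a\,\delta h$ at a vanishing cost. Its empirical average then approaches its exact average uniformly in $(\alpha,\lambda)$, by Chebyshev's inequality on a finite grid and Lipschitz continuity. The true point $(\langle h\rangle,1/a)$ is admissible. Setting $g=\hat\alpha+\hat\lambda a\,\delta h-h$, we conclude that the mean of the nonnegative quantity

$$
\psi=\log\cosh(h+g)-\log\cosh h-g\tanh h
$$

tends to zero.

From $\operatorname{sech}^2(h+y)\ge e^{-2|y|}\operatorname{sech}^2h$ we get $c\,\psi\ge\operatorname{sech}^2(h)\min(g^2,|g|)$. By Cauchy–Schwarz,

$$
\langle g^2\rangle^2\le c\,\langle\psi\rangle\,\big\langle\cosh^2(h)\max(g^2,|g|^3)\big\rangle,
$$

and the last factor is bounded by (15). So $\langle g^2\rangle\to0$. Since $\hat h-h=g+\hat\lambda(x-a\,\delta h)$, the lower bound in (6) gives our third result. *In the above limit, at fixed $K$, $T$ and $\Omega$, and for any sequence of couplings satisfying the assumptions,*

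$$
\langle(\hat h-h)^2\rangle\to0,\qquad \sum_ja_j(t)\,\big(\hat J_{ij}-J_{ij}(t)\big)^2\to0 . \tag{29}
$$

The assumptions on the couplings are mild. They hold with high probability, at every temperature, for SK couplings of any symmetry, including the symmetric spin glass. They also hold for Hopfield couplings with a number of memories proportional to $N$, and for couplings $\pm1/\sqrt d$ with independent fair signs on graphs of degree $d\ge\log N$. Deterministic examples include the normalized Hadamard matrices. Sums of such matrices are allowed, as is any dependence on time.

When the mean local fields are bounded, for instance when $H=0$ and $h(0)=0$, Eq. (17) bounds the weights $a_j$ from below. Then (26) and (29) control the ordinary squared error, and $P\gg N\log N$ trajectories suffice.

Suppose instead only that $|H(r)|^2$ and $|h(0)|^2$ are at most $K^2N$. Then $\sum_j\langle h_j\rangle^2\le4K^2N$, so the fraction of spins excluded by the condition involving $\Omega$ vanishes as $\Omega$ grows. By (17), at most $cN/\log^2N$ sites have $a_j<N^{-\gamma/4}$. If $\varepsilon^2\le K^2\log N/N$, as in the SK model, we can bound the terms of these sites by $4\varepsilon^2$ and use (26) for the others. The unweighted version of the sum in (26) is then $O(1/\log N)$.

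Equation (29) gives the total local field, but not the external field $H_i=\langle h\rangle-\sum_jJ_{ij}m_j$ separately, because $|m|$ can be of order $\sqrt N$. The prescription of [5] has the same limitation. At $t=0$, where $DC^{-1}$ coincides with $B$, one has

$$
B_{ij}=\langle\partial_j\tanh h\rangle=aJ_{ij}-J_{ij}^2m_j\langle\tanh''h\rangle+O(|J_{ij}|^3).
$$

Hence $\sum_j(B_{ij}/a-J_{ij})m_j=-a^{-1}\langle\tanh''h\rangle\sum_jJ_{ij}^2m_j^2+O(\varepsilon/a)$. In a magnetized state this bias is generically of order one, even for fully asymmetric couplings.

We have shown that exact mean field inference requires neither asymmetry, nor Gaussian fields, nor disorder. A bounded spectral norm makes the nonlinear corrections local, and when the individual couplings are small these corrections can be removed by regressing on the full past and clipping. As in [5], the time window is fixed and the initial spins are independent. Our constants and the exponent $\gamma$ deteriorate as $K$ and $T$ grow, and we have not given closed equations for $m$, $\chi$ or $\Sigma$. The main open question is whether locality holds uniformly in time when the dynamics mixes rapidly, which would allow the method to be used on a single stationary recording.

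---

[1] H. J. Kappen and F. B. Rodríguez, Neural Comput. **10**, 1137 (1998).

[2] H. C. Nguyen, R. Zecchina and J. Berg, Adv. Phys. **66**, 197 (2017).

[3] Y. Roudi and J. Hertz, Phys. Rev. Lett. **106**, 048702 (2011).

[4] H.-L. Zeng, E. Aurell, M. Alava and H. Mahmoudi, Phys. Rev. E **83**, 041135 (2011).

[5] M. Mézard and J. Sakellariou, J. Stat. Mech. L07001 (2011), arXiv:1103.3433.

[6] J. Sakellariou, Y. Roudi, M. Mézard and J. Hertz, Phil. Mag. **92**, 272 (2012).

[7] H. Mahmoudi and D. Saad, arXiv:1310.5460.

[8] H. Huang and Y. Kabashima, arXiv:1310.5003.

[9] L. Bachschmid-Romano and M. Opper, arXiv:1508.05865.

[10] M. Aguilera, S. A. Moosavi and H. Shimazaki, arXiv:2002.04309.

[11] L. Bachschmid-Romano, C. Battistin, M. Opper and Y. Roudi, arXiv:1607.08379.

[12] X. Shen and Y. Hu, arXiv:2508.05288.

[13] D. G. Clark, arXiv:2604.23489.

[14] A. J. Wakhloo, arXiv:2604.24141.

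[15] A. J. Wakhloo and S. Mizera, arXiv:2611.21592.

[16] J. A. Mingo and R. Speicher, J. Funct. Anal. **262**, 2272 (2012).

[17] N. Gorini, C. Jones, D. Kunisky and L. Pesenti, arXiv:2604.11729.

[18] P. C. Martin, E. D. Siggia and H. A. Rose, Phys. Rev. A **8**, 423 (1973).

[19] R. Speicher and R. Woroudi, Fields Inst. Commun. **12**, 267 (1997).

[20] S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, Ann. Probab. **33**, 514 (2005).

[21] S. Chatterjee, Probab. Theory Relat. Fields **143**, 1 (2009).

[22] R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis* (Cambridge University Press, 1991).

[23] E. M. Stein, Trans. Amer. Math. Soc. **83**, 482 (1956).

[24] C. W. J. Granger, Econometrica **37**, 424 (1969).

[25] D. R. Brillinger, in *A Festschrift for Erich L. Lehmann* (Wadsworth, 1983), p. 97.

[26] M. A. Erdogdu, M. Bayati and L. H. Dicker, Adv. Neural Inf. Process. Syst. **29** (2016).

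[27] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).
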